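\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}

\title[Logarithmic forms and long embeddings]{Logarithmic forms and the rational homology of spaces of long embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\balls}{\mathtt{B}}
\newcommand{\chains}{\mathtt{C}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ET}{\operatorname{T}}
\newcommand{\Ebar}{\overline{\operatorname{Emb}}}
\newcommand{\Ebarc}{\Ebar_{\mathrm c}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hRmod}{\operatorname{hRmod}}
\newcommand{\ev}{\operatorname{ev}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

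\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Arone and Turchin identified the rational chains on the space of long embeddings of $\R^m$ in $\R^n$ (modulo immersions) with a derived mapping complex between two explicit functors on finite sets and surjections. Their proof depends on the relative formality of the little disks operads. We give a short proof that does without it. We write $\R^n=\R^{n-2}\times\C$ and use the last coordinate to separate the double points of an immersion in $\R^{n-2}$. The required splitting then comes from the classical description of the cohomology of a hyperplane complement by logarithmic forms.
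\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Fix a linear inclusion $\R^m\subset\R^n$, with $m\ge1$. Let $U\subset \R^m$ be an open set with bounded complement. A smooth map $U\to\R^n$ is \emph{compactly supported} if it differs from the inclusion only on a bounded set. We write $\Ebarc(U,\R^n)$ for the homotopy fiber, over the inclusion, of the map from compactly supported embeddings to compactly supported immersions. Let $\chains$ and $\HH$ denote rational singular chains and rational homology. Manifold calculus~\cite{WeissEmb} approximates $\chains(\Ebarc(\R^m,\R^n))$ by a tower of complexes $\ET_k\chains(\Ebarc(\R^m,\R^n))$, with homotopy limit $\ET_\infty\chains(\Ebarc(\R^m,\R^n))$.

Arone and Turchin computed this tower in terms of the category $\Omega$ of finite sets and surjections. A \emph{right module} over a category is a contravariant functor from it to rational chain complexes. Two right $\Omega$-modules occur in the answer. The first is $\widetilde\HH(S^{m-})$, which sends a set $A$ to the reduced homology of $(S^m)^{\wedge A}$. The second is the cross-effect $\hat\HH(\balls_n)$ of the homology of the little $n$-disks operad; its definition is recalled in Sections~\ref{section: balls} and~\ref{section: finite sets}. Let $\hRmod$ denote the derived mapping complex, and let the subscript $\le k$ indicate restriction to sets with at most $k$ elements. The purpose of this paper is to give a simple proof of the following theorem.

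\begin{theorem}\label{theorem: main}
Suppose that $n\ge m+2$. For every $k\le\infty$ there is an equivalence
\[
\ET_k\chains(\Ebarc(\R^m,\R^n))\simeq\underset{\Omega}{\hRmod_{\le k}}\left(\widetilde\HH(S^{m-}),\hat\HH(\balls_n)\right).
\]
If $n>2m+1$, then
\[
\chains(\Ebarc(\R^m,\R^n))\simeq\underset{\Omega}{\hRmod}\left(\widetilde\HH(S^{m-}),\hat\HH(\balls_n)\right).
\]
\end{theorem}

This contains the main theorem of~\cite{AT} (Theorems 0.3 and 7.6 of the arXiv version), where the first assertion is made for $n\ge2m+1$. The wider range is not new, since it follows by combining~\cite{AT} with~\cite{TW}. We leave aside the case $m=0$, in which both sides are $\Q$.

The proof in~\cite{AT} first expresses the tower through infinitesimal bimodules over $\balls_m$. It then invokes the formality of the map of operads $\chains(\balls_m)\to\chains(\balls_n)$ over $\R$. That theorem is due to Kontsevich~\cite{KontsevichOperads} and Lambrechts--Voli\'c~\cite{LV}, and it is proved with graph complexes and fiber integrals of semi-algebraic forms on compactified configuration spaces. There are now other proofs of relative formality. Turchin and Willwacher refine the analysis of the integrals~\cite{TW}. Fresse and Willwacher use obstruction theory for Hopf cooperads~\cite{FW}. Boavida de Brito and Horel combine the Grothendieck--Teichm\"uller action on the completion of $\balls_2$ with an additivity theorem~\cite{BH}. For $m=1$ the passage from formality to knot spaces, first made in~\cite{LTV}, was shortened in~\cite{Moriya, Songhafouo}. As far as we know, every earlier route to Theorem~\ref{theorem: main} passes through one of these formality theorems.

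We prove directly the one consequence of formality that the computation needs.

\begin{theorem}\label{theorem: formal}
Suppose that $n\ge m+2$. On the poset of open sets $U\subset\R^m$ that consist of finitely many balls and a standard neighborhood of infinity, the functors $\chains(\Ebarc(U,\R^n))$ and $\HH(\Ebarc(U,\R^n))$ are connected by natural quasi-isomorphisms.
\end{theorem}

Here is the idea. Take an immersion of $U$ in $\R^{n-2}$ whose double points occur only between different balls, and let $G$ be the graph that records which balls meet. To obtain an embedding in $\R^{n-2}\times\C$, assign a complex number $z_i$ to each ball, with $z_i\ne z_j$ along the edges of $G$. The possible assignments form a hyperplane complement. Its cohomology is realized by the forms $d\log(z_i-z_j)$, strictly naturally in $G$, and hence strictly naturally in $U$. The degree of these forms splits $\chains(\Ebarc(U,\R^n))$ into summands, each with homology in a single degree.

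Apart from standard algebraic topology, the first assertion of Theorem~\ref{theorem: main} uses only Brieskorn's theorem on hyperplane complements, F.~Cohen's generators for the cohomology of configuration spaces, and a nerve theorem. The second assertion follows from the first by Weiss's convergence theorem~\cite{WeissHomol}, exactly as in~\cite{AT}. We neither use nor reprove the formality of any operad, or the operadic description of the tower.

\begin{remark}
Several ideas are borrowed. The plan of proving formality of a diagram indexed by unions of balls is from~\cite{ALV}. Splitting off a plane and letting it supply the weights is the strategy of~\cite{BH, BHknots}. The open cover of the configuration space of a product used in Section~\ref{section: formality} is due to Wiltshire-Gordon~\cite{WG}, who applies it to configurations in $X\times\C^p$. Integrating $d\log(z_i-z_j)$ where the remaining coordinates coincide is the principle of the Kontsevich integral~\cite{KontsevichKnots}; see~\cite{Mortier} for a version in degree one, and the introduction of~\cite{LTV} for Kontsevich's proposal to extend it to all degrees. Section~\ref{section: finite sets} follows the outline of~\cite[Section 7]{AT} and uses Pirashvili's cross-effects~\cite{Pirashvili}, but we prove what we need. Our contribution is the functorial model of Section~\ref{section: formality} and the resulting proof of Theorem~\ref{theorem: formal}.
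\end{remark}

\subsubsection*{Outline of the sections}
In Section~\ref{section: balls} we recall the Taylor tower and compare spaces of immersions of balls with configuration spaces. In Section~\ref{section: forms} we state Brieskorn's theorem and draw one consequence from it. Theorem~\ref{theorem: formal} is proved in Section~\ref{section: formality}, and Theorem~\ref{theorem: main} is deduced in Section~\ref{section: finite sets}.

\section{Unions of balls and their double points}\label{section: balls}
We begin with conventions. Embeddings are injective immersions. Families of maps are continuous in the weak $C^\infty$ topology, and a compact family of compactly supported maps has a common bounded support. Homology is regarded as a complex with zero differential. Homotopy limits and mapping complexes are formed in unbounded complexes; the statements for non-negatively graded complexes follow by truncating in degree zero.

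Let $\calO_k$ be the poset of open subsets of $\R^m$ of the form
\[
U=U_*\sqcup\coprod_{i\in S}U_i,\qquad |S|\le k,
\]
where each $U_i$ is the image of a smooth embedding of the open unit ball, and $U_*$ is the image of a compactly supported embedding of $\{u\in\R^m:|u|>1\}$. We call $U_*$ and the $U_i$ the \emph{pieces} of $U$, and write $S=S_U$ for the set of balls. Put $\calO_\infty=\bigcup_k\calO_k$. By definition~\cite{WeissEmb}, \cite[Section 5]{AT}, for $k\le\infty$ we have
\begin{equation}\label{eq: tower}
\ET_k\chains(\Ebarc(\R^m,\R^n))=\holim_{U\in\calO_k}\chains(\Ebarc(U,\R^n)).
\end{equation}
Let $\Gamma$ be the category of finite pointed sets $S_+=S\sqcup\{*\}$. An inclusion $U'\subset U$ induces a pointed map $\phi\colon(S_{U'})_+\to(S_U)_+$, defined by $U'_i\subset U_{\phi(i)}$. For a right $\Gamma$-module $F$ we abbreviate $F(S_+)$ to $F(S)$.

A \emph{graph} on $S$ is a set $G$ of two-element subsets $ij$ of $S$, and $G^c$ denotes the complementary graph. For a space $X$, put
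\[
\Conf(G,X)=\{x\in X^S: x_i\ne x_j\text{ for all } ij\in G\}.
\]
The complete graph gives the ordinary configuration space $\Conf(S,X)$.

\begin{definition}
Let $U\in\calO_\infty$, let $G$ be a graph on $S=S_U$, and let $N\ge m$. Let $\Imm_G(U,\R^N)$ be the space of compactly supported immersions $f$ with the following property: if $u\ne v$ and $f(u)=f(v)$, then $u\in U_i$ and $v\in U_j$ for some $ij\in G$. Let $E^N_G(U)$ be the space of paths $(f_s)_{0\le s\le1}$ of compactly supported immersions $U\to\R^N$ such that $f_0$ is the inclusion and $f_1\in\Imm_G(U,\R^N)$.
\end{definition}

Thus $E^n_\emptyset(U)=\Ebarc(U,\R^n)$, and $E^N_G(U)\cap E^N_{G'}(U)=E^N_{G\cap G'}(U)$. Choose parametrizations of the pieces, let $p_i$ be the center of $U_i$, and put $\ev(f)=(f_1(p_i))_{i\in S}$.

\begin{lemma}\label{lemma: germs}
The map $\ev\colon E^N_G(U)\to\Conf(G^c,\R^N)$ is a weak equivalence.
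\end{lemma}
\begin{proof}
This is the usual shrinking argument. For $r=1,2,\ldots$, let $U^r\subset U$ be given in the parametrizations by $|u|<1/r$ on the balls and by $|u|>r$ on $U_*$. Radial isotopies show that restriction from $U$ to $U^r$ is a weak equivalence on compactly supported immersions and on $\Imm_G$. It is therefore a weak equivalence on the homotopy fiber $E^N_G$. So we may replace $E^N_G(U)$ by the simplicial set $Z=\operatorname{colim}_r\Sing E^N_G(U^r)$.

A compact family in $E^N_G(U)$ equals the inclusion on $U^r_*$ for large $r$. Conversely, take a compact family of paths of immersions that are defined near the $p_i$, start at the inclusion, and satisfy $\ev(f)\in\Conf(G^c,\R^N)$. Extend it by the inclusion on $U^r_*$. For large $r$ the result lies in $E^N_G(U^r)$, because $f_1$ is injective on $U^r_i$, the set $f_1(U_i^r)$ shrinks to $f_1(p_i)$, and $U^r_*$ recedes to infinity, all uniformly in the family. Hence the simplices of $Z$ are exactly the germs at the $p_i$ of such families.

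The straight-line homotopy from a germ to its first-order Taylor polynomial does not change the $1$-jets at the $p_i$, so it stays in $Z$. Let $L$ be the space of linear injections $\R^m\to\R^N$. We conclude that $Z$ is equivalent to the space of paths in $(\R^N\times L)^S$ that start at a fixed point and end over $\Conf(G^c,\R^N)$. The paths in $L^S$ form a contractible space, and a path in $(\R^N)^S$ is determined up to contractible choice by its endpoints.
\end{proof}

Next we recall the right $\Gamma$-module $\HH(\balls_n)$. Its value at $S$ is $\HH(\Conf(S,\R^n))$. The cohomology ring of $\Conf(S,\R^n)$ is generated by the classes $\omega_{ij}$ pulled back from the generator of $\HH^{n-1}(\R^n\setminus0)$ along $x\mapsto x_i-x_j$~\cite{Cohen}. A pointed map $\phi\colon S'_+\to S_+$ acts by the dual of the ring homomorphism
\begin{equation}\label{eq: action}
\omega_{ij}\longmapsto\begin{cases}\omega_{\phi(i)\phi(j)}&\text{if $\phi(i),\phi(j),*$ are distinct,}\\0&\text{otherwise.}\end{cases}
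\end{equation}
This is the structure used in~\cite{AT}. Indeed, there $\phi$ acts by inserting a fixed configuration of disks into each given disk, and inserting the result into one disk of a fixed configuration. In the first case of~\eqref{eq: action}, the direction between the disks $i$ and $j$ is then homotopic to the direction between the disks $\phi(i)$ and $\phi(j)$. In the second case it misses a point of the sphere.

\begin{lemma}\label{lemma: homology}
The isomorphism $\ev_*\colon\HH(\Ebarc(U,\R^n))\to\HH(\balls_n)(S_U)$ is natural in $U\in\calO_\infty$.
\end{lemma}
\begin{proof}
For distinct points $p,q\in U$, let $\omega(p,q)\in\HH^{n-1}(\Ebarc(U,\R^n))$ be the class defined by the map $f\mapsto f_1(p)-f_1(q)$. These classes are compatible with restriction. If $p$ and $q$ lie in different balls $U_i$ and $U_j$, then $\omega(p,q)=\ev^*\omega_{ij}$, since the balls are connected. Otherwise $p$ and $q$ lie in a set $V$ that is the union of $U_*$ and at most one ball of $U$. Then $\omega(p,q)=0$, since it is pulled back from $\Ebarc(V,\R^n)$, which is weakly contractible by Lemma~\ref{lemma: germs}. Taking $p,q$ to be centers of balls of $U'\subset U$, we obtain~\eqref{eq: action}.
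\end{proof}

\section{Logarithmic forms}\label{section: forms}
The space $\Conf(G,\C)$ is the complement of an arrangement of hyperplanes in $\C^S$. Let $A(G)$ be the complex algebra of differential forms on it generated by $1$ and the closed forms $d\log(z_i-z_j)$, $ij\in G$. We identify a partition of $S$ with the graph that joins any two elements of the same block. The \emph{rank} of a partition is $|S|$ minus the number of blocks.

The following is Brieskorn's theorem~\cite{Brieskorn}, specialized to these arrangements; see also~\cite[Section 5.4]{OT}. For complete graphs, part (a) is due to Arnold~\cite{Arnold}.

\begin{theorem}[Brieskorn]\label{theorem: Brieskorn}
\textup{(a)} For every graph $G$, the map $A(G)\to\HH^*(\Conf(G,\C);\C)$ is an isomorphism.

\textup{(b)} For every partition $\lambda$ and every $t\ge0$, the inclusions $\Conf(\lambda,\C)\subset\Conf(\mu,\C)$ induce an isomorphism
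\[
\HH_t(\Conf(\lambda,\C))\cong\bigoplus_{\mu}\HH_t(\Conf(\mu,\C)),
\]
where $\mu$ ranges over the partitions of rank $t$ with $\mu\subset\lambda$.
\end{theorem}

Let $G'$ and $G$ be graphs on $S'$ and $S$. A \emph{morphism} $G'\to G$ is a pointed map $\phi\colon S'_+\to S_+$ that takes every edge of $G'$ to an edge of $G$. It induces a map $\phi^*\colon\Conf(G,\C)\to\Conf(G',\C)$, given by $(\phi^*z)_i=z_{\phi(i)}$, where $z_*=0$. From now on we use smooth singular chains on the spaces $\Conf(G,\C)$.

\begin{lemma}\label{lemma: integration}
There are chain maps $I_G\colon\chains(\Conf(G,\C))\to\HH(\Conf(G,\C))$ that are natural with respect to morphisms of graphs and induce the identity on homology.
\end{lemma}
\begin{proof}
By Stokes' formula and Theorem~\ref{theorem: Brieskorn}(a), integration is a chain map
\[
\chains(\Conf(G,\C))\longrightarrow\Hom_\C(A(G),\C)=\HH(\Conf(G,\C))\otimes_\Q\C
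\]
that sends a cycle $c$ to $[c]\otimes1$. It is natural, because $\phi^*$ pulls $d\log(z_i-z_j)$ back to $d\log(z_{\phi(i)}-z_{\phi(j)})$. Compose it with a fixed $\Q$-linear map $\C\to\Q$ that sends $1$ to $1$.
\end{proof}

\section{Formality of the embedding functor}\label{section: formality}
In this section we prove Theorem~\ref{theorem: formal}. Put $d=n-2\ge m$, and write $\R^n=\R^d\times\C$ with $\R^m\subset\R^d$. For $U\in\calO_\infty$ and $S=S_U$, let $P(U)$ be the space $E^d_G(U)$ for $G$ the complete graph on $S$. For a singular simplex $\sigma$ of $P(U)$, let $G_\sigma$ be the smallest graph $G$ such that $\sigma$ lies in $E^d_G(U)$. In other words, $ij\in G_\sigma$ if $f_1(U_i)$ meets $f_1(U_j)$ for some $f$ in the image of $\sigma$. Each face of $\sigma$ satisfies $G_{\partial_l\sigma}\subset G_\sigma$.

\begin{definition}
Let $D(U)$ be the subcomplex of $\chains(P(U))\otimes\chains(\C^S)$ given by
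\[
D(U)=\sum_G\chains(E^d_G(U))\otimes\chains(\Conf(G,\C))=\bigoplus_\sigma\sigma\otimes\chains(\Conf(G_\sigma,\C)).
\]
For $t\ge0$, let
\[
W_t(U)=\bigoplus_\sigma\sigma\otimes\HH_t(\Conf(G_\sigma,\C)).
\]
The summand of $W_t(U)$ indexed by $\sigma$ has degree $\dim\sigma+t$. The differential is the alternating sum of the face maps, which act on the second factor through the inclusions $\Conf(G_\sigma,\C)\subset\Conf(G_{\partial_l\sigma},\C)$.
\end{definition}

These complexes are contravariant functors of $U$. To see this, let $U'\subset U$ induce the pointed map $\phi$. For $f\in P(U)$, the map $f_1$ is injective on the union of $U_*$ with at most one ball of $U$. Hence restriction maps $P(U)$ to $P(U')$. For the same reason, if $f_1(U'_i)$ meets $f_1(U'_j)$ and $i\ne j$, then $\phi(i)$ and $\phi(j)$ are distinct elements of $S$, and their balls have intersecting images. So $\phi$ is a morphism of graphs $G_{\sigma|U'}\to G_\sigma$, and the restriction maps are $\sigma\otimes c\mapsto(\sigma|U')\otimes\phi^*c$.

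Regard $z\in\C^S$ as a locally constant function on $U$ that vanishes on $U_*$. The formula $(f,z)\mapsto(f_s,sz)_{0\le s\le1}$ defines maps
\[
E^d_G(U)\times\Conf(G,\C)\longrightarrow\Ebarc(U,\R^n),
\]
since $z$ separates all double points of $f_1$. Together with the Eilenberg--Zilber shuffle product, they give a chain map $J$. Lemma~\ref{lemma: integration} gives a chain map $I(\sigma\otimes c)=\sigma\otimes I_{G_\sigma}(c)$. Both are natural in $U$:
\begin{equation}\label{eq: zigzag}
\chains(\Ebarc(U,\R^n))\stackrel{J}{\longleftarrow}D(U)\stackrel{I}{\longrightarrow}\bigoplus_{t\ge0}W_t(U).
\end{equation}
We will show that these maps are quasi-isomorphisms and that $W_t(U)$ has homology in only one degree. Neither statement involves naturality, so we may fix $U$ and evaluate at the centers.

\begin{lemma}\label{lemma: cover}
Let $(G_a,K_a)$ be a finite family of pairs of graphs on $S$. Then $\ev$ and the shuffle product induce a quasi-isomorphism
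\[
\sum_a\chains(E^d_{G_a}(U))\otimes\chains(\Conf(K_a,\C))\longrightarrow\chains\Big(\bigcup_a\Conf(G_a^c,\R^d)\times\Conf(K_a,\C)\Big).
\]
The same holds with the factors involving $\C$ omitted.
\end{lemma}
\begin{proof}
For one pair this follows from Lemma~\ref{lemma: germs} and the Eilenberg--Zilber theorem. On both sides, the intersection of the terms indexed by $a$ and $b$ is the term belonging to $(G_a\cap G_b,K_a\cup K_b)$. Intersections distribute over the sum on the left, because its terms are spanned by subsets of one basis. The sets on the right are open. The lemma follows by induction on the number of pairs, using the Mayer--Vietoris sequences and the five lemma.
\end{proof}

\begin{proposition}\label{prop: model}
The maps $J$ and $I$ in~\eqref{eq: zigzag} are quasi-isomorphisms.
\end{proposition}
\begin{proof}
For $x\in(\R^d)^S$, let $\lambda_x$ be the partition that joins $i$ and $j$ when $x_i=x_j$. We have
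\begin{equation}\label{eq: cover}
\Conf(S,\R^d\times\C)=\bigcup_G\Conf(G^c,\R^d)\times\Conf(G,\C),
\end{equation}
since a configuration $(x,z)$ lies in the term $G=\lambda_x$. So $\ev_*\circ J$ is a quasi-isomorphism by Lemma~\ref{lemma: cover}, and $J$ is one by Lemma~\ref{lemma: germs}. To treat $I$, filter both sides by $\dim\sigma$. On the quotients, $I$ is a direct sum of the quasi-isomorphisms $I_{G_\sigma}$.
\end{proof}

\begin{proposition}\label{prop: pure}
The homology of $W_t(U)$ is concentrated in degree $(n-1)t$.
\end{proposition}
\begin{proof}
Let $\lambda_\sigma$ be the smallest partition that contains $G_\sigma$. Define $D'$ and $W'_t$ in the same way as $D(U)$ and $W_t(U)$, with $\lambda_\sigma$ in place of $G_\sigma$. Then $D'$ is the sum of those terms $\chains(E^d_G(U))\otimes\chains(\Conf(G,\C))$ of $D(U)$ for which $G$ is a partition. Partitions suffice in~\eqref{eq: cover}, so Lemma~\ref{lemma: cover} shows that the inclusion $D'\subset D(U)$ is a quasi-isomorphism. The map $I\colon D'\to\bigoplus_tW'_t$ is a quasi-isomorphism as before, and it commutes with the maps induced by $\Conf(\lambda_\sigma,\C)\subset\Conf(G_\sigma,\C)$. Hence $W'_t\to W_t(U)$ is a quasi-isomorphism for every $t$.

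Now apply Theorem~\ref{theorem: Brieskorn}(b) to each $\lambda_\sigma$. The face maps of $W'_t$ become projections: they preserve the summand of $\mu$ if $\mu\subset\lambda_{\partial_l\sigma}$, and kill it otherwise. Therefore
\[
W'_t\cong\bigoplus_{\operatorname{rank}\mu=t}\big(\chains(P(U))/B_\mu\big)\otimes\HH_t(\Conf(\mu,\C)),
\]
where $B_\mu$ is spanned by the simplices $\sigma$ with $\mu\not\subset\lambda_\sigma$. Equivalently, $B_\mu$ is the sum of the complexes $\chains(E^d_\lambda(U))$ over all partitions $\lambda\not\supset\mu$. The union of the corresponding sets $\Conf(\lambda^c,\R^d)$ is the complement in $(\R^d)^S$ of the linear subspace
\[
\Delta_\mu=\{x:\mu\subset\lambda_x\},
\]
which has codimension $dt$. By Lemma~\ref{lemma: cover}, the homology of $\chains(P(U))/B_\mu$ is that of the pair $\big((\R^d)^S,(\R^d)^S\setminus\Delta_\mu\big)$, which is concentrated in degree $dt$. Finally, $dt+t=(n-1)t$.
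\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: formal}]
For a complex $X$, let $\tau_{\ge q}X$ be the subcomplex consisting of the $q$-cycles and all elements of higher degree. By Proposition~\ref{prop: pure}, the natural maps
\[
W_t(U)\longleftarrow\tau_{\ge(n-1)t}W_t(U)\longrightarrow\HH_{(n-1)t}(W_t(U))
\]
are quasi-isomorphisms. Together with Proposition~\ref{prop: model}, they connect $\chains(\Ebarc(-,\R^n))$ to a functor with zero differential. That functor is necessarily isomorphic to $\HH(\Ebarc(-,\R^n))$.
\end{proof}

\section{From unions of balls to finite sets}\label{section: finite sets}
By~\eqref{eq: tower}, Theorem~\ref{theorem: formal} and Lemma~\ref{lemma: homology}, we now know that
\begin{equation}\label{eq: holim}
\ET_k\chains(\Ebarc(\R^m,\R^n))\simeq\holim_{U\in\calO_k}\HH(\balls_n)(S_U).
\end{equation}
It remains to compute this homotopy limit. Fix $k\le\infty$. In this section, modules over $\Gamma$ and $\Omega$ are defined only on sets $S$ with $|S|\le k$.

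For such a set $T$, let $R_T$ be the representable right $\Gamma$-module $R_T(S)=\Q[\Gamma(S_+,T_+)]$. Let $Q$ be the bar complex of the functor $U\mapsto R_{S_U}$ on $\calO_k$, so that
\[
Q_p=\bigoplus_{U^0\subset\cdots\subset U^p}R_{S_{U^0}}.
\]
By the Yoneda lemma, for any right $\Gamma$-module $F$ the complex $\Hom_\Gamma(Q,F)$ is the standard cobar complex that computes the homotopy limit:
\begin{equation}\label{eq: cobar}
\holim_{U\in\calO_k}F(S_U)=\Hom_\Gamma(Q,F).
\end{equation}

To identify $Q$ we use the following nerve theorem~\cite[Theorem A.3.1]{Lurie}; compare~\cite{DI}. Let $c\mapsto X_c$ be an order-preserving map from a poset to the open subsets of a space $X$. If $\{c:x\in X_c\}$ has contractible nerve for every $x\in X$, then $\hocolim_cX_c\to X$ is a weak equivalence.

\begin{lemma}\label{lemma: sphere}
The right $\Gamma$-module $Q$ is weakly equivalent to $S\mapsto\chains((S^m)^S)$. Here $S^m=\R^m\cup\{\infty\}$, and $(S^m)^S$ is the space of pointed maps $S_+\to S^m$.
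\end{lemma}
\begin{proof}
For $U\in\calO_k$, the set $U^+=U\cup\{\infty\}$ is open in $S^m$. Its components are open disks, indexed by $(S_U)_+$. Consider the following maps, which are natural in $S_+$:
\[
\hocolim_{U\in\calO_k}\Gamma(S_+,(S_U)_+)\longleftarrow\hocolim_{U\in\calO_k}(U^+)^S\longrightarrow(S^m)^S.
\]
The simplicial chain complex of the left-hand term is $Q(S)$. The left-hand map is a weak equivalence, because the components of $U^+$ are contractible. Let $x\in(S^m)^S$. Small balls around the at most $k$ finite coordinates of $x$, together with the exterior of a large ball, form arbitrarily small $U\in\calO_k$ with $x\in(U^+)^S$. So the poset of all $U$ with $x\in(U^+)^S$ is non-empty and downward directed, and has contractible nerve. The right-hand map is a weak equivalence by the nerve theorem.
\end{proof}

The \emph{cross-effect} of a right $\Gamma$-module $F$ is
\[
\hat F(S)=\operatorname{coker}\Big(\bigoplus_{i\in S}F(S\setminus i)\longrightarrow F(S)\Big),
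\]
where the $i$-th map is induced by sending $i$ to $*$. The action of surjections passes to this quotient and makes $\hat F$ a right $\Omega$-module. For $F=\HH(\balls_n)$, this defines $\hat\HH(\balls_n)$. The next lemma is the part of Pirashvili's theorem~\cite{Pirashvili} that we need. We prove it in order to include finite $k$.

\begin{lemma}\label{lemma: cross}
The functor $F\mapsto\hat F$ is exact and preserves direct sums. The module $\hat R_T$ is projective, and the map $\Hom_\Gamma(R_T,F)\to\Hom_\Omega(\hat R_T,\hat F)$ is an isomorphism.
\end{lemma}
\begin{proof}
For $i\in T$, let $e_i$ be the idempotent of $F(T)$ induced by sending $i$ to $*$ and fixing the other elements. These idempotents commute, and $\hat F(T)=F(T)/\sum_i\operatorname{im}e_i$ is their joint kernel. It is a natural direct summand of $F(T)$, which proves the first assertion.

For $A\subset T$, the inclusion $A_+\to T_+$ identifies $F(A)$ with the summand of $F(T)$ on which $e_i=1$ for all $i\notin A$. Thus the composite $F(T)\to F(A)\to\hat F(A)$ is the projection to the joint eigenspace on which $e_i=0$ exactly for $i\in A$. Hence
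\begin{equation}\label{eq: eigenspaces}
F(T)\cong\bigoplus_{A\subset T}\hat F(A).
\end{equation}
On the other hand, $\hat R_T(S)$ has as a basis the unpointed maps $S\to T$. Sorting them by image gives $\hat R_T=\bigoplus_{A\subset T}\Q[\Omega(-,A)]$, which is projective. By the Yoneda lemma, the map in the statement is~\eqref{eq: eigenspaces}.
\end{proof}

\begin{lemma}\label{lemma: sphere formal}
The right $\Omega$-module $\hat Q$ is weakly equivalent to $\widetilde\HH(S^{m-})$.
\end{lemma}
\begin{proof}
Let $X$ be the simplicial sphere $\Delta^m/\partial\Delta^m$. By Lemmas~\ref{lemma: sphere} and~\ref{lemma: cross}, $\hat Q$ is equivalent to the cross-effect of the normalized chains on $X^S$. This cross-effect is the reduced normalized chain complex $N(S)$ of $X^{\wedge S}$.

The complex $N(S)$ vanishes above degree $m|S|$, and its homology is the group of cycles in that degree. For one set $S$ of each cardinality, choose a retraction onto these cycles that is equivariant for the symmetric group; this is possible over $\Q$. We obtain quasi-isomorphisms $N(S)\to\widetilde\HH(X^{\wedge S})$ that are natural for bijections. For a surjection $S'\to S$ that is not a bijection, both composites $N(S)\to\widetilde\HH(X^{\wedge S'})$ are zero, because $N(S)$ vanishes in degree $m|S'|>m|S|$. So the quasi-isomorphisms are natural on all of $\Omega$.
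\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
By~\eqref{eq: holim}, \eqref{eq: cobar} and Lemma~\ref{lemma: cross},
\[
\ET_k\chains(\Ebarc(\R^m,\R^n))\simeq\Hom_\Gamma\big(Q,\HH(\balls_n)\big)\cong\Hom_\Omega\big(\hat Q,\hat\HH(\balls_n)\big).
\]
By Lemmas~\ref{lemma: cross} and~\ref{lemma: sphere formal}, $\hat Q$ is a non-negatively graded complex of projective modules that is equivalent to $\widetilde\HH(S^{m-})$. So the right-hand side is the derived mapping complex of the theorem. This proves the first assertion for every $k\le\infty$.

For $n>2m+1$, Weiss's convergence theorem~\cite{WeissHomol} states that the canonical map
\[
\chains(\Ebarc(\R^m,\R^n))\longrightarrow\ET_\infty\chains(\Ebarc(\R^m,\R^n))
\]
is an equivalence. The second assertion therefore follows from the case $k=\infty$ of the first.
\end{proof}

\begin{remark}
Let $M\subset\R^m$ be open and let $n\ge m+2$. If one omits the piece $U_*$, the basepoints and the support conditions, then the argument up to Lemma~\ref{lemma: sphere} applies to unions of balls in $M$, with $M$ in place of $S^m$. It identifies $\ET_k\chains(\Ebar(M,\R^n))$ with the derived mapping complex from $S\mapsto\chains(M^S)$ to $\HH(\balls_n)$, over the category of sets with at most $k$ elements and all maps. This is the companion result of~\cite[Proposition 7.3]{AT}, which goes back to~\cite{ALV}.
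\end{remark}

\end{document}
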